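# The range of inspiral dephasing allowed by causal cavity descriptions of black holes

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how much the gravitational wave phase of an inspiral can change when a black hole is modified in an unknown way inside a cavity of radius $\rho$. We treat gravitational perturbations of both parities and all multipoles. The interior is required to be linear, stationary, spherical, causal, stable and passive, and may have arbitrarily many resonances. For a circular inspiral of extreme mass ratio we derive an inequality valid at any orbital velocity, and find the optimal upper and lower bounds on the dephasing at low velocity. The largest loss of phase is of 2.5PN order. It is fixed by the difference between the static Love number and that of a reflecting wall at $\rho$, and it is reached even by objects whose Love numbers all vanish. The largest gain of phase is of 4PN order, and equals the effect of switching off horizon absorption. Simple boundary conditions on the cavity saturate both bounds.

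## 1 Introduction

The phase of an inspiral signal accumulates over many orbits, which makes it a sensitive test of whether compact objects behave as classical black holes (BHs). Departures have been proposed both very near the horizon and in an atmosphere of thickness comparable to the Schwarzschild radius, as in nonviolent unitarization [1]. We know little about the underlying dynamics, so it is useful to ask what such departures could do to a signal without choosing a model.

Giddings and Mehta [2], building on the scattering description of [3], provide a framework for this question. They replace the region $r<\rho$ by a response function $K$ on its boundary, and relate $K$ to Love numbers, absorption and dephasing. They work with a scalar field and expand $K$ to first order in frequency. This gives a 4PN phase correction with a free coefficient, like that constrained in [4]. The expansion fails if the interior has dynamics at the orbital frequency. That possibility has been studied through particular reflecting surfaces and resonances [5–8].

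A separate line of work constrains tidal response by causality and passivity [9–11]. The closest to this paper is that of McLoughlin and Solon [11], who use the impedance of the surface to bound Love numbers and quasinormal frequencies in full general relativity. In particular, they bound the static Love number from below by that of a Dirichlet wall. The phase shift due to one weakly excited stellar mode is also well known [12], and Gao and Steinhoff [13] express it through that mode's share of the deformability.

These results do not give the range of the accumulated phase. The phase depends on the reciprocal of the energy flux. An admissible interior can make the flux in any mode very large at some frequencies, and can cancel it at others. One needs control of all such behavior, in all multipoles at once.

This paper supplies that control. Let a mass $\mu$ spiral from orbital velocity $v_1$ to $v_2$ around an object of mass $M\gg\mu$. Let $\delta\Phi$ be the gravitational wave (GW) phase lost relative to a classical BH. We show that for small $v_2$

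$$
-\frac{5}{48}\,(v_2^3-v_1^3)-Cv_2^4\;\le\;\frac{\mu}{M}\,\delta\Phi\;\le\;\frac{75\pi}{2048}\,\big[\Lambda-\Lambda_D(\rho)\big]+Cv_2^2 .
\tag{1.1}
$$

Here $\Lambda$ is the static electric quadrupole deformability, $\Lambda_D(\rho)<0$ is its value for a Dirichlet wall, and $C$ is uniform over the allowed interiors. Both bounds are attained, up to the displayed errors. The number $75\pi/2048$ agrees with the single-mode result of [12,13]. What is new is that (1.1) holds for every allowed interior, that it is two-sided, and that it is optimal. The upper bound is a gravitational counterpart of Fano's limit on broadband absorption [14].

Section two sets up the cavity description for spin two and derives a sum rule. Section three gives examples. Section four derives an inequality valid in the strong field, proves (1.1) and its optimality, and discusses comparable masses. Section five describes what remains open. Two appendices contain the estimates that are uniform in the multipole number and in the interior.

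## 2 Cavity description of gravitational perturbations

### 2.1 Response function and fluxes

We take the geometry to be Schwarzschild for $r>\rho>2M$, and set $G=c=M=1$ unless masses are shown. We write $f=1-2/r$, and a prime denotes $d/dr_*=f\,d/dr$.

Radiative perturbations decompose into channels labeled by $l\ge2$ and parity. Each is described by a gauge-invariant master function $\Psi$, the Zerilli–Moncrief function for even parity and the Cunningham–Price–Moncrief function for odd parity. In the normalization of [15], a component $\propto e^{-i\omega t}$ obeys

$$
N_l\left[-\Psi''+(V-\omega^2)\Psi\right]=J ,\qquad N_l=\frac{1}{64\pi}\frac{(l+2)!}{(l-2)!},
\tag{2.1}
$$

with $V>0$ the Zerilli or Regge–Wheeler potential. It carries outward power $N_l\,\omega\,{\rm Im}(\Psi^*\Psi')$.

Consider an interior whose response is linear, stationary, spherically symmetric and parity preserving. It imposes in each channel a boundary condition

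$$
\Psi'(\rho)=K(\omega)\,\Psi(\rho).
\tag{2.2}
$$

This is the spin-two version of the response function of [2], and is equivalent to the surface impedance of [11].

We use two homogeneous solutions. The real solution $D$ has $D(\rho)=0$ and $D'(\rho)=1$. The solution $U$ is outgoing at infinity and has $U(\rho)=1$. Thus $D'U-DU'=1$. Define

$$
K_+=U'(\rho),\qquad \gamma={\rm Im}\,K_+,\qquad \chi(\omega)=\frac{1}{K-K_+}.
\tag{2.3}
$$

For $\omega>0$ one has $\gamma>0$ and ${\rm Im}\,U=\gamma D$. The function $K_+$ is analytic in the upper half plane, continuous up to the real axis, and equal to $i\omega+O(1)$ at large $|\omega|$. We call $\chi$ the susceptibility. It carries the same information as $K$.

Now put a particle on a circular orbit of radius $r_0=v^{-2}>\rho$ and frequency $\Omega=v^3$. It excites modes $(l,m)$ at $\omega=m\Omega$, with the parity of $l+m$. We take $1\le m\le l$ and include $-m$ in the same mode. The overlap $J[u]=\int dr_*\,Ju$ with a homogeneous solution is a real linear combination of $u(r_0)$ and $u'(r_0)$, given in Appendix A. With

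$$
d=J[D],\qquad A=J[U],
$$

the solution of (2.1) and (2.2) is

$$
N_l\Psi=A\,(D+\chi U)\quad(r<r_0),\qquad N_l\Psi=(d+\chi A)\,U\quad(r>r_0).
\tag{2.4}
$$

The powers radiated to infinity and absorbed by the cavity follow:

$$
\mathcal F^\infty_{lm}=\mathcal F^D_{lm}\,|1+\epsilon_{lm}|^2,\qquad \mathcal F^D_{lm}=\frac{2\omega}{N_l}\gamma d^2,\qquad \epsilon_{lm}=\frac{\chi A}{d},
\tag{2.5}
$$

$$
\dot M_{lm}=\frac{2\omega}{N_l}|A|^2\left({\rm Im}\,\chi-\gamma|\chi|^2\right)=\frac{2\omega}{N_l}|A\chi|^2\,(-{\rm Im}\,K).
\tag{2.6}
$$

Since ${\rm Im}\,A=\gamma d$, their sum is linear in $\chi$:

$$
\mathcal F_{lm}=\mathcal F^D_{lm}+\frac{2\omega}{N_l}\,{\rm Im}(\chi A^2).
\tag{2.7}
$$

Symbols without mode labels will denote sums over modes.

### 2.2 Causality, passivity, and a sum rule

The susceptibility has a direct meaning. Suppose an incident wave would produce the field $\Psi_D$ if a Dirichlet wall stood at $\rho$. By (2.4), the actual field on the cavity is $\Psi(\rho)=\chi\,\Psi_D'(\rho)$. As long as $\Psi_D'(\rho,t)$ vanishes, no disturbance has reached the interior, so a causal interior must have $\Psi(\rho,t)=0$.

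We therefore call an interior *admissible* if the following hold in every channel.

1. *Causality and stability.* $\chi$ is the Fourier transform of a real kernel vanishing for $t<0$. It is bounded for real $\omega$ and continuous at $\omega=0$.
2. *Passivity.* The interior emits no net power when driven at a real frequency. By (2.6), ${\rm Im}\,\chi\ge\gamma|\chi|^2$ for $\omega>0$.
3. *Finite size.* $\chi(0)\le B^l$, for a fixed constant $B$.

The last condition allows Love numbers to grow exponentially with $l$, as they do for a body of finite radius. We assume no expansion in frequency, and no bound on the number or sharpness of resonances. Below, $C$ and $c$ denote positive constants that depend only on $\rho$ and $B$, and the same is true of the constants in $O(\cdot)$.

Passivity gives $|\chi|\le1/\gamma$, which falls as $1/\omega$. Hence $\chi$ is square integrable, and no separate assumption about high frequencies is needed. Titchmarsh's theorem states that a square-integrable transform of a causal kernel obeys an unsubtracted dispersion relation [16]. Thus, for ${\rm Im}\,\omega>0$,

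$$
\chi(\omega)=\int_0^\infty d\nu(s)\,\frac{s^2}{s^2-\omega^2},\qquad d\nu(s)=\frac2\pi\,{\rm Im}\,\chi(s)\,\frac{ds}{s}\ \ge 0 .
\tag{2.8}
$$

Let $\omega\to0$ along the imaginary axis. The left side tends to $\chi(0)$, since it is the Poisson integral of a bounded function continuous at zero. The right side converges monotonically. Therefore

$$
\int_0^\infty\frac{d\omega}{\omega}\,{\rm Im}\,\chi(\omega)=\frac\pi2\,\chi(0).
\tag{2.9}
$$

Related spectral representations are used in [9–11].

### 2.3 Love numbers

For the even quadrupole, the static solutions regular at the horizon and at infinity are

$$
P=\frac{2r(r^3+3r^2-6)}{2r+3},\qquad Q=5P\int_r^\infty\frac{dr}{fP^2}.
$$

They behave as $r^3$ and $r^{-2}$ at large $r$, and $P'Q-PQ'=5$. The interior selects a combination $P+18\Lambda Q$. By (A.1), the corresponding $h_{tt}$ has growing and decaying parts $r^2$ and $3\Lambda r^{-3}$, so $\Lambda$ is the usual dimensionless deformability. Inserting this solution in (2.3) gives

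$$
\chi(0)=\frac{18}{5}\,Q(\rho)^2\,\big[\Lambda-\Lambda_D(\rho)\big],\qquad \Lambda_D=-\frac{P(\rho)}{18\,Q(\rho)}.
\tag{2.10}
$$

The integral is elementary. With $y=2/\rho$,

$$
-\frac1{\Lambda_D}=\frac{45}{16}\left[\ln\frac1{1-y}-y-\frac{y^2}2-\frac{y^3}3-\frac{y^4}4\right]-\frac{45\,(2\rho+3)}{2\rho^4(\rho^3+3\rho^2-6)} .
\tag{2.11}
$$

At large radius $\Lambda_D\to-\rho^5/18$. As $\rho\to2$, (2.11) reproduces the logarithmic Love number of a perfect mirror [17]. Positivity in (2.9) recovers the bound $\Lambda\ge\Lambda_D$ of [11].

## 3 Admissible interiors – examples

### 3.1 Schwarzschild interior

For a classical BH, $\chi$ is the retarded Green function of the master equation with both points at $\rho$. Conditions 1 and 2 hold. Since $V>0$, the regular static solution is increasing, so $K(0)>0$. The exterior obeys the variational formula

$$
-K_+(0)=\min_{u(\rho)=1}\int_\rho^\infty dr_*\left(|u'|^2+V|u|^2\right)\ \ge c ,
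\tag{3.1}
$$

uniformly in $l$. Thus $\chi(0)\le1/c$, and we always take $B$ large enough to include the BH.

We will use the known BH fluxes [18],

$$
\mathcal F^\infty_{22}=\frac{32}5\mu^2v^{10}\left[1+O(v^2)\right],\qquad \dot M_{22}=\frac{32}5\mu^2v^{18}\left[1+O(v^2)\right].
\tag{3.2}
$$

In each case the other modes together are smaller by $O(v^2)$.

### 3.2 Reflecting wall

A Dirichlet condition at $\rho$ in every channel has $\chi=0$. It absorbs nothing and radiates $\mathcal F^D$. We use it as a reference.

### 3.3 Resonant wall

Fix $\Lambda>\Lambda_D$, and let $\chi_0>0$ be the corresponding value of (2.10). Keep the BH response in every channel except the even quadrupole, and there set

$$
K(\omega)=K_+(0)+\frac1{\chi_0}\left(1-\frac{\omega^2}{\omega_r^2}-i\beta\frac{\omega}{\omega_r}\right),\qquad \omega_r>0,\quad\beta\ge0 .
\tag{3.3}
$$

This gives the wall a stiffness, an inertia and a friction. It is passive, it has deformability $\Lambda$, and all its other Love numbers vanish.

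To check condition 1, take ${\rm Im}\,\omega>0$ and integrate the radial equation against $U^*$:

$$
-K_+(\omega)=\int_\rho^\infty dr_*\left(|U'|^2+V|U|^2-\omega^2|U|^2\right).
$$

With (3.1), this gives $K-K_+=\alpha_0-i\alpha_1\omega-\alpha_2\omega^2$, where $\alpha_0\ge1/\chi_0$, $\alpha_1\ge0$ and $\alpha_2>0$ are real. Then ${\rm Im}[(K-K_+)/\omega]<0$, so $K-K_+$ has no zero in the upper half plane. It has none on the real axis either, since its imaginary part is nonzero for $\omega\neq0$ and its value at zero is $1/\chi_0$. So $\chi$ is analytic above the real axis, continuous up to it, and $O(\omega^{-2})$ at infinity. It is therefore the transform of a causal kernel.

## 4 Applications to binary dephasing

### 4.1 The phase, and an inequality at arbitrary velocity

At leading order in the mass ratio, the orbit moves through circular geodesics of energy $\mathcal E=\mu(1-2v^2)/\sqrt{1-3v^2}$, with $\dot{\mathcal E}=-\mathcal F$. The GW phase, defined as twice the orbital phase, is then

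$$
\Phi=\int_{\Omega_1}^{\Omega_2}\frac{w\,d\Omega}{\mathcal F^\infty+\dot M},\qquad w=2\Omega\left|\frac{d\mathcal E}{d\Omega}\right|=\frac23\,\mu v^2\,\frac{1-6v^2}{(1-3v^2)^{3/2}} .
\tag{4.1}
$$

We define $\delta\Phi=\Phi_{\rm BH}-\Phi$. Our results concern this adiabatic phase, which is the term of order $M/\mu$ at fixed interior.

A first bound needs no expansion in $v$. Insert in (4.1) a Lipschitz window $\theta(\Omega)\ge0$, compactly supported on orbits with $r_0>\max(\rho,6)$, and call the result $\delta\Phi_\theta$. For each channel define, summing over its modes,

$$
W(\omega)=\sum_m\frac{2\omega}{mN_l}\left[\frac{\theta\,w\,A_{lm}^2}{\mathcal F_{\rm BH}^2}\right]_{\Omega=\omega/m},\qquad
h(s)=\frac{\pi s}2\,{\rm Re}\,W(s)+{\rm P}\!\!\int_0^\infty\frac{s^2\,{\rm Im}\,W(\omega)}{s^2-\omega^2}\,d\omega .
$$

The function $h$ is bounded, because $W$ is Lipschitz with compact support in $\omega>0$. By (2.8),

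$$
\int d\omega\,{\rm Im}(\chi W)=\int h\,d\nu\le\chi(0)\sup_s h(s).
$$

Convexity gives $1/\mathcal F_{\rm BH}-1/\mathcal F\le(\mathcal F-\mathcal F_{\rm BH})/\mathcal F_{\rm BH}^2$. The $\mathcal F_{lm}$ are nonnegative and may be integrated term by term, so (2.7) yields

$$
\delta\Phi_\theta\le\int d\Omega\;\theta\,w\,\frac{\mathcal F^D-\mathcal F_{\rm BH}}{\mathcal F_{\rm BH}^2}+\sum_{\rm channels}\chi(0)\,\sup_{s>0}h(s).
\tag{4.2}
$$

The interior enters the right side only through its static Love numbers. Everything else is Schwarzschild perturbation theory.

We now turn to small $v$, where we can find the optimal bounds in both directions. Appendix A shows that, with $p=0$ for even and $p=1$ for odd parity,

$$
|A_{lm}|\le C^l\mu\,v^{2l+2+p},\qquad \left|\frac{A_{lm}}{d_{lm}}\right|\le C^lv^{4l+2},
\tag{4.3}
$$

$$
\mathcal F^D_{lm}\le C^l\mu^2v^{2l+6+2p},\qquad \mathcal F^D_{ll}\ge C^{-l}\mu^2v^{2l+6}.
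\tag{4.4}
$$

For the even quadrupole it also shows that $K_+(\omega)=K_+(0)+O(\omega^2)$, and that

$$
\frac{2|A_{22}|^2}{N_2}=\frac{5\mu^2v^{12}}{8Q(\rho)^2}\left[1+O(v^2)\right],\qquad \frac{A_{22}}{d_{22}}=\frac{5v^{10}}{6Q(\rho)^2}\left[1+O(v^2)\right].
\tag{4.5}
$$

The BH susceptibility is bounded, so the BH has $\epsilon_{22}=O(v^{10})$. Then (2.5), (3.2) and (4.4) give

$$
\mathcal F^D=\mathcal F^D_{22}\left[1+O(v^2)\right]=\frac{32}5\mu^2v^{10}\left[1+O(v^2)\right].
\tag{4.6}
$$

### 4.2 The flux to infinity

Ref. [2] argues from the near-zone behavior that absorption gives the dominant modification. This cannot hold frequency by frequency for general interiors. Near a resonance $\epsilon_{lm}$ can be large, and at an antiresonance $1+\epsilon_{lm}=0$. Many modes can also be cancelled together, slowing the inspiral.

We show that the statement does hold after integration. On any octave $[\Omega/2,\Omega]$ with $v=\Omega^{1/3}$ small, every admissible interior obeys

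$$
\int\frac{d\Omega}{\Omega}\left|\frac{\mathcal F^D}{\mathcal F^\infty}-1\right|\le Cv^9 .
\tag{4.7}
$$

Write $|S|$ for the measure of a subset of the octave with respect to $d\Omega/\Omega$. Appendix B shows that the sum rule limits how often $\chi$ can be large:

$$
\big|\{|\epsilon_{lm}|>t\}\big|\le\frac{C^lv^{4l+2}}{t}\qquad(t>0),
\tag{4.8}
$$

$$
\big|\{|1+\epsilon_{22}|<t\}\big|\le C\,t\,v^{10}\qquad(v\le t\le1/8).
\tag{4.9}
$$

Let $S_l$ be the set where $|\epsilon_{ll}|>1/2$. Then $|S_l|\le C^lv^{4l+2}$, and off $S_l$ we have $\mathcal F^\infty\ge\mathcal F^D_{ll}/4$. For small $v$ the intersection of all the $S_l$ has measure zero. So, up to a null set, the octave is covered by the following three kinds of region.

*Outside $S_2$.* Here $\mathcal F^\infty\ge\mathcal F^D/5$. Using (2.5) and $\mathcal F^D_{lm}\le\mathcal F^D$,

$$
\left|\frac{\mathcal F^D}{\mathcal F^\infty}-1\right|\le5\min\left(1,\frac{|\mathcal F^\infty-\mathcal F^D|}{\mathcal F^D}\right)\le15\sum_{lm}\min(1,|\epsilon_{lm}|).
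$$

The integral of $\min(1,|\epsilon_{lm}|)$ is $\int_0^1dt\,|\{|\epsilon_{lm}|>t\}|$. By (4.8) this is at most $C^lv^{4l+2}\ln(1/v)$. The sum over modes is $O(v^{10}\ln(1/v))$.

*In $S_2\setminus S_3$.* The $(3,3)$ mode still radiates, so (4.4) gives

$$
\mathcal F^\infty\ge c\,\mathcal F^D\left(|1+\epsilon_{22}|^2+v^2\right).
$$

By (4.9), the set $|1+\epsilon_{22}|<v$ contributes $O(v^{11}/v^2)$ to (4.7). A shell $t/2\le|1+\epsilon_{22}|<t$ contributes $O(v^{10}/t)$, and the sum over dyadic $t$ between $v$ and $1/8$ is $O(v^9)$. On the remainder the integrand is bounded, and the contribution is $O(|S_2|)=O(v^{10})$.

*In $S_l\setminus S_{l+1}$, for $l\ge3$.* The $(l+1,l+1)$ mode gives $\mathcal F^\infty\ge C^{-l}v^{2l-2}\mathcal F^D$. The contribution is at most

$$
C^l\,v^{2-2l}\,|S_l|\le C^l\,v^{2l+4},
$$

and the sum over $l\ge3$ is $O(v^{10})$.

This proves (4.7). Cancelling more modes does lower the flux further, but the range of frequencies over which this is possible shrinks faster than the flux does.

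### 4.3 Absorption and the range of dephasing

Since $\dot M\ge0$,

$$
\left|\frac1{\mathcal F^\infty+\dot M}-\frac1{\mathcal F^D+\dot M}\right|\le\left|\frac1{\mathcal F^\infty}-\frac1{\mathcal F^D}\right| .
$$

Also $\Omega w/\mathcal F^D=O(v^{-5}/\mu)$. By (4.7), replacing $\mathcal F^\infty$ with $\mathcal F^D$ in (4.1) changes the phase by $O(v^4/\mu)$ per octave. Summing over the octaves below $\Omega_2$ gives

$$
\Phi_D-\Phi=X+O(v_2^4/\mu),\qquad X=\int_{\Omega_1}^{\Omega_2}\frac{w\,\dot M\,d\Omega}{\mathcal F^D(\mathcal F^D+\dot M)},
\tag{4.10}
$$

where $\Phi_D$ is the phase for the reflecting wall. For the BH, (3.2) gives $\mu X=\frac5{48}(v_2^3-v_1^3)+O(v_2^5)$. Subtracting,

$$
\mu\,\delta\Phi=\mu X-\frac5{48}(v_2^3-v_1^3)+O(v_2^4).
\tag{4.11}
$$

The lower bound in (1.1) now follows from $X\ge0$.

For the upper bound we use $X\le\int d\Omega\,w\dot M/(\mathcal F^D)^2$. In the $(2,2)$ mode $\omega=2v^3$, and (2.6), (4.5) and (4.6) give

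$$
\mu\,\frac{w\,\dot M_{22}}{(\mathcal F^D)^2}\,d\Omega=\frac{125}{6144\,Q(\rho)^2}\left[1+O(v^2)\right]\left({\rm Im}\,\chi-\gamma|\chi|^2\right)\frac{d\omega}{\omega}.
\tag{4.12}
$$

The weight $d\omega/\omega$ is exactly the one in the sum rule. Dropping $\gamma|\chi|^2$ and using (2.9) and (2.10), the integral of (4.12) is at most

$$
\frac{125}{6144}\cdot\frac\pi2\cdot\frac{18}5\,(\Lambda-\Lambda_D)+O(v_2^2)=\frac{75\pi}{2048}(\Lambda-\Lambda_D)+O(v_2^2).
$$

For any other mode, (4.3) bounds the left side of (4.12) by $C^lv^{4l-8+2p}\,{\rm Im}\,\chi\,d\omega/\omega$. By the sum rule and condition 3, its integral is at most $C^lv_2^{4l-8+2p}$. The odd quadrupole therefore contributes $O(v_2^2)$, and all $l\ge3$ together contribute $O(v_2^4)$.

We have proved the main result. *Given $\rho$ and $B$, there are constants $C$ and $v_*>0$ such that (1.1) holds for every admissible interior and all $0<v_1<v_2\le v_*$.*

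### 4.4 Saturation of the bounds

Fix any $\Lambda>\Lambda_D$ allowed by condition 3, and use the wall (3.3).

For the lower bound, take $\beta=0$ and $\omega_r=1$. Then $\dot M_{22}=0$, and the remaining modes absorb $O(\mu^2v^{20})$. So $\mu X=O(v_2^5)$, and (4.11) gives

$$
\mu\,\delta\Phi=-\frac5{48}(v_2^3-v_1^3)+O(v_2^4).
$$

For the upper bound, suppose $v_1\le v_2/2$ and take $\omega_r=v_2^3$ and $\beta=v_2^2$. In terms of $z=\omega/\omega_r$, the band of the $(2,2)$ mode ends at $z=2$ and contains $[1/4,2]$. On this band $|1-z^2-i\beta z|\ge c\beta$, while $K_+(\omega)-K_+(0)=O(v_2^6)$. Hence

$$
{\rm Im}\,\chi-\gamma|\chi|^2=\frac{\chi_0\,\beta z}{(1-z^2)^2+\beta^2z^2}\left[1+O(v_2^4)\right].
$$

The integral of the Lorentzian against $dz/z$ over $(0,\infty)$ is $\pi\chi_0/2$, and the part outside the band is $O(\beta)$. Even at the peak, $\dot M/\mathcal F^D=O(v_2^5/\beta)=O(v_2^3)$, so $\dot M$ may be dropped from the denominator of $X$. Then (4.11) and (4.12) give

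$$
\mu\,\delta\Phi=\frac{75\pi}{2048}(\Lambda-\Lambda_D)+O(v_2^2).
$$

Neither coefficient in (1.1) can therefore be improved. The resonance used here is broad enough to be crossed adiabatically: the condition $\dot\Omega\ll(\beta\omega_r)^2$ is $\mu v_2/M\ll1$, up to a numerical factor.

### 4.5 Consequences, and comparable masses

First take $\Lambda=0$. The saturating wall then has *all* its static Love numbers equal to those of a BH. Nevertheless it dephases the signal at order $v^0$, which is 2.5PN, a factor $v^{-3}$ above the term found from the low-frequency expansion in [2]. The shift builds up within the band, so it cannot be absorbed in the overall phase. Its maximum depends only on the radius, and follows from (2.11):

| $\rho/M$ | $9/4$ | $3$ | $4$ |
|---|---|---|---|
| $-\Lambda_D$ | $0.87$ | $8.3$ | $47$ |
| leading maximum of $(\mu/M)\,\delta\Phi$ | $0.10$ | $0.95$ | $5.4$ |

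For comparison, the horizon term is about $8\times10^{-4}$ for an inspiral ending at $v_2=0.2$. Read in reverse, the bound turns a measured loss of phase into a minimum distance over which the new physics must extend.

Second, the Love number can be eliminated for a large class of interiors. Suppose $K(0)\ge0$ in every channel, as holds for the bodies called passive in [11]. Then $\chi(0)\le-1/K_+(0)$, so condition 3 is automatic by (3.1), and

$$
\frac\mu M\,\delta\Phi\le\frac{125\pi}{12288\,|Q(\rho)Q'(\rho)|}+Cv_2^2 .
\tag{4.13}
$$

This is saturated by (3.3) with $K(0)=0$.

Third, the two directions are very different. Resonances can remove phase at 2.5PN order, but no arrangement of them can add phase before 4PN order. In particular, an admissible interior cannot stall a wide circular inspiral.

Finally, the absorption bound extends to comparable masses in the leading-order energy balance approximation of [2]. The cavity of body $a$ is driven by the tide of its companion $b$ at separation $r$. Equations (2.6) and (4.5) then give

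$$
\dot M_a\le\frac94\,\frac{\omega M_b^2M_a^5}{r^6}\,\sigma_a(\omega),\qquad \int_0^\infty\frac{d\omega}{\omega}\,\sigma_a=\frac\pi2(\Lambda_a-\Lambda_{D,a}),
$$

where $\sigma_a=5\,{\rm Im}\,\chi/(18Q^2)$ is evaluated in units of $M_a$. With $\eta=M_1M_2/(M_1+M_2)^2$, the Newtonian quantities are $w=\frac23\eta(M_1+M_2)v^2$ and $\mathcal F=\frac{32}5\eta^2v^{10}$. The phase lost through absorption therefore obeys

$$
\delta\Phi_{\rm abs}\le\frac{75\pi}{2048}\sum_{a=1,2}\frac{M_a^2}{M_b(M_1+M_2)}\,(\Lambda_a-\Lambda_{D,a}).
\tag{4.14}
$$

For equal masses with vanishing Love numbers, and modifications confined within each photon sphere, this is $0.95$ radians. Unlike (1.1), (4.14) is a leading-order statement without an error bound, and it omits conservative tidal forces.

## 5 Further directions

We have not made $C$ and $v_*$ explicit, and they are not uniform as $\rho\to2M$ or $\rho\to\infty$. At moderate velocities the flux to infinity can outweigh horizon absorption, as found for atmosphere models in [3]. There one should use (4.2). Evaluating it near the last stable orbit, and finding the optimal bound in that regime, are natural next steps.

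At finite mass ratio, sufficiently narrow resonances are not crossed adiabatically. Whether (1.1) survives with their back-reaction included is open.

Spin changes the problem more basically, since superradiance violates condition 2. The same is true of interiors that emit energy, while interiors that change the frequency of scattered waves fall outside (2.2). Models of nonviolent unitarization may do both. Within the other assumptions made here, a dephasing outside the range (1.1) would be evidence for behavior of this kind.

## Appendix A. Estimates uniform in the multipole

### A.1 Source overlaps

By reciprocity, $J[u]$ is the coupling $\frac12\int T^{\mu\nu}h_{\mu\nu}$, per unit time, to the vacuum perturbation with master function $u$:

$$
J[u]=\frac\mu2\,\frac{dt}{d\tau}\left(h_{tt}+2\Omega h_{t\phi}+\Omega^2h_{\phi\phi}\right)_{r_0}.
$$

We use the standard reconstruction in Regge–Wheeler gauge [15,19]. Let $n=(l-1)(l+2)/2$ and $\xi=n+3/r$. For even parity, on the equator, $h_{tt}=f\,\mathsf HY_{lm}$ and $h_{\phi\phi}=r^2\mathsf KY_{lm}$, where

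$$
\mathsf K=u'+\mathsf A u,\qquad \mathsf A=\frac{n(n+1)+3n/r+6/r^2}{r\xi},\qquad \mathsf H=\frac\xi f\left[\frac{n+1}ru-\mathsf K\right]+r\,\partial_r\mathsf K .
\tag{A.1}
$$

The radial equation turns the last expression into

$$
f\mathsf H=\frac{n-3n/r-3/r^2}{\xi}\,u'+\left[\frac{3f}{r^2}+r(V-\omega^2)+rf\,\partial_r\mathsf A\right]u .
$$

For odd parity, $h_{t\phi}=\frac12(ru)'\,\partial_\theta Y_{lm}$ up to a sign convention. Since $r_0\omega\le lv$, we obtain

$$
J_{\rm even}[u]=\frac\mu2\,Y_{lm}\left[a_1u'+a_2\frac{l(l+1)}{2r}u\right]_{r_0},\qquad J_{\rm odd}[u]=\frac\mu2\,v\,\partial_\theta Y_{lm}\left[a_3u'+a_4\frac ur\right]_{r_0}.
\tag{A.2}
$$

The $a_i$ are real and equal to $1+O(v^2)$, uniformly in $l$ and $m$. The harmonics are evaluated at $\theta=\pi/2$, $\phi=0$. They are bounded by powers of $l$, and $|Y_{ll}|\ge c$.

As a check on normalization, in flat space (2.5) and (A.2) give the standard fluxes $\frac{32}5\mu^2v^{10}$ and $\frac8{45}\mu^2v^{12}$ for the $(2,2)$ and $(2,1)$ modes.

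### A.2 Radial solutions

Write $X\asymp Y$ for $C^{-l}Y\le X\le C^lY$. For $r\ge\rho$, both potentials obey

$$
r^2V\ge c\,l^2,\qquad r^2V=l(l+1)\left[1+O(1/r)\right],
$$

uniformly in $l$. Let $r_t=c_1l/\omega$, with $c_1$ small enough that $V\ge2\omega^2$ on $[\rho,r_t]$. Then $r_t\ge c_1v^{-3}\gg r_0$, and the first inequality is an equality when $m=l$.

On $(\rho,r_t]$ both $D$ and $D'$ are positive and increasing. The combination $E=lD+rD'$ obeys

$$
r\frac{dE}{dr}=\frac{(l+f)\,rD'+r^2(V-\omega^2)D}{f}=(l+1)\,E\left[1+O\!\left(\frac1r+\frac{r^2}{r_t^2}\right)\right].
$$

Integrating from $E(\rho)=\rho$ gives $E\asymp r^{l+1}$. For $r\ge2\rho$, monotonicity gives $D(r)\ge D(r/2)+\frac r2D'(r/2)\ge E(r/2)/l$. Therefore

$$
D\asymp r^{l+1},\qquad 0<D'\le C^lr^l\qquad(2\rho\le r\le r_t).
\tag{A.3}
$$

Beyond $r_t$, for any solution $u$, the quantity $e=|u|^2+|u'|^2/\omega^2$ obeys $|e'|\le(V/\omega)\,e$. Since $\int_{r_t}^\infty dr_*\,V/\omega\le Cl$, it changes by at most a factor $C^l$. So the asymptotic amplitude of $D$ is $D_\infty\asymp r_t^{l+1}$. The Wronskian fixes the amplitude of $U$ to be $1/(\omega D_\infty)$. This gives

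$$
\omega\gamma=D_\infty^{-2}\asymp r_t^{-2l-2},\qquad |U(r_t)|\le C^lr_t^{-l}.
\tag{A.4}
$$

The Wronskian also gives

$$
U(r)=D(r)\left[\frac{U(r_t)}{D(r_t)}+\int_r^{r_t}\frac{dr_*}{D^2}\right],\qquad U'=\frac{UD'-1}{D}.
\tag{A.5}
$$

Thus $|U(r_0)|\le C^lr_0^{-l}$ and $|U'(r_0)|\le C^lr_0^{-l-1}$.

Now insert these estimates in (A.2). For $u=D$ the two terms in each bracket are positive and cannot cancel, so the bracket is $\asymp r_0^l$. For $u=U$ its modulus is at most $C^lr_0^{-l-1}$. This proves (4.3), and with (A.4) it proves (4.4).

For the even quadrupole, let $D_0$ be the static version of $D$. By the Wronskian, $D_0=\frac15Q(\rho)\,r^3[1+O(1/r)]$. Integrating $(D_0D'-DD_0')'=-\omega^2DD_0$ shows that $D$ and $D'$ equal their static values up to relative errors $O(\omega^2r^2)$. The static solution $D_0\int_r^\infty dr_*/D_0^2$ is $Q(r)/Q(\rho)$. So (A.5) gives

$$
U(r)=\frac{Q(r)}{Q(\rho)}\left[1+O(\omega^2r^2)\right]\qquad(2\rho\le r\le r_0),
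\tag{A.6}
$$

and the same relative error for $U'(r_0)$. Hence, up to factors $1+O(v^2)$,

$$
A_{22}=\frac\mu2\,Y_{22}\,\frac{r_0^{-3}}{Q(\rho)},\qquad d_{22}=\frac\mu2\,Y_{22}\,\frac65\,Q(\rho)\,r_0^2 .
$$

With $Y_{22}^2=15/32\pi$ and $N_2=3/8\pi$, this is (4.5).

Finally, $U-K_+D$ has frequency-independent data at $\rho$, so it and $D$ are entire in $\omega^2$. Evaluating (A.6) at $r=2\rho$ then gives $K_+(\omega)=K_+(0)+O(\omega^2)$.

## Appendix B. Distribution of the susceptibility

We use the harmonic measure proof of Boole's identity. The method is classical; see for example [20].

Let $g(z)=\int d\kappa(\sigma)/(\sigma-z)$, where $\kappa$ is a positive measure of finite mass $\kappa_0>0$. Then $g$ maps the upper half plane to itself. Let $I$ be a union of real intervals bounded away from zero, and let $H_I(\zeta)$ be its harmonic measure as seen from $\zeta$. The function $H_I(g(z))$ is bounded and harmonic, so it is the Poisson integral of its boundary values. Evaluate this at $z=iy$, multiply by $\pi y$, and let $y\to\infty$. Since $g(iy)\sim i\kappa_0/y$,

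$$
\int_{-\infty}^\infty dx\;H_I\big(g(x+i0)\big)=\kappa_0\int_I\frac{dt}{t^2}.
\tag{B.1}
$$

For $I=\{|x|>t\}$, we have $H_I\ge1/2$ wherever $|\zeta|>t$. For $I=(-1-t,-1+t)$, we have $H_I\ge1/2$ wherever $|1+\zeta|<t$. So in Lebesgue measure

$$
\big|\{|g|>t\}\big|\le\frac{4\kappa_0}{t},\qquad \big|\{|1+g|<t\}\big|\le6\,\kappa_0\,t\quad(t\le1/2).
\tag{B.2}
$$

To apply this on an octave $[\omega_1,2\omega_1]$, set $x=\omega^2/\omega_1^2\in[1,4]$ and $\sigma=s^2/\omega_1^2$. The measures $dx$ and $d\omega/\omega$ are comparable. Let $b$ be a nonnegative Lipschitz function supported in $[1/2,5]$. By (2.8),

$$
b(x)\,\chi=\int\frac{\sigma\,b(\sigma)\,d\nu}{\sigma-x-i0}+\int\frac{\sigma\,[b(x)-b(\sigma)]}{\sigma-x}\,d\nu .
\tag{B.3}
$$

By the sum rule, the first term is a function $g$ of the above type with mass at most $C\chi(0)$, or else vanishes. The second integrand is bounded, so the second term is at most $C\chi(0)$ in modulus.

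First choose $b=1$ on $[1,4]$. For $t$ larger than a suitable multiple of $\chi(0)$, (B.2) and (B.3) give

$$
\big|\{|\chi|>t\}\big|\le C\chi(0)/t .
$$

For smaller $t$ this is trivial, since the octave has finite measure. The constant is independent of $\omega_1$, so the estimate applies to every $m$. With (4.3) and condition 3, it proves (4.8).

Next choose $b=x^{5/3}$ on $[1,4]$. By (4.5), $\epsilon_{22}=a\,b(x)\,\chi\,[1+O(v^2)]$, where $a>0$ is a constant of order $v^{10}$. Suppose $|1+\epsilon_{22}|<t$, with $v\le t\le1/8$. Then (B.3) gives

$$
|1+ag|<t+O(v^2)<2t
$$

for small $v$. The function $ag$ has mass $O(v^{10})$, so the second inequality in (B.2) proves (4.9).
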